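\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs,float,geometry,cite}
\usepackage{hyperref}
\def\CP{$\mathcal{CP}$}
\def\CPT{$\mathcal{CPT}$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\dI}{\Delta\gamma_{\rm I}}
\newcommand{\dG}{\Delta\gamma_{\rm G}}

\begin{document}

\title{\bf Reconstruction of Entangled Neutral Meson States from the Correlation-Induced Geometric Phase Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much information about a neutral meson pair is carried by the nonadditive part of its geometric phase. The two-meson state may be pure or mixed, and neither orthogonal mass eigenstates nor \CPT{} invariance are assumed. We first obtain the recently proposed interferometric phase difference for an arbitrary state. Its value for the antisymmetric state is reproduced exactly by a separable mixture, and it vanishes for certain maximally entangled states. We then subtract the full dynamical phase, which is itself nonadditive for decaying particles. The resulting difference $\dG(t_1,t_2)$ vanishes only for product states, and determines every other two-meson density matrix uniquely, if and only if $\Delta m\,\Delta\Gamma\,[\mathbf M,\mathbf\Gamma]\neq0$. Under \CPT{} invariance this condition reads $\im[(M_{12}\Gamma_{12}^*)^2]\neq0$. Its values at $31$ generic pairs of times already suffice. For the antisymmetric state, the distance of $\dG$ from the nearest separable prediction is of exactly second order in $|\langle P_L|P_H\rangle|$. For general states, the leading small-time term gives a sharp lower bound on the concurrence. Thus \CP{} violation in mixing is what allows a geometric phase to separate entanglement from classical correlation.
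\end{abstract}

\section{Introduction}

Neutral meson pairs from $\phi$ and $\Upsilon(4S)$ decays are created in an entangled flavor state. Each meson then oscillates and decays under a non-Hermitian effective Hamiltonian \cite{LOY,PDG}. Because \CP{} symmetry is violated in mixing, the two propagating states of a kaon are not orthogonal. These systems therefore combine entanglement, nonunitary evolution and a broken discrete symmetry.

The geometric phase, found by Berry for adiabatic cycles \cite{Berry}, was later defined for open paths and nonunitary evolution \cite{SB,MS} and for mixed states \cite{Mixed}. For two subsystems under local unitary evolution it is in general not the sum of the subsystem phases \cite{Sjoqvist,Tong}. The nonadditive part of the Pancharatnam phase has been proposed as a signature of entanglement \cite{ShuklaPati}. Williamson and Vedral studied the nonadditive part of the geometric phase and found that, for states of Schmidt form, it is reproduced by a separable state \cite{WV}. Noncyclic geometric phases of single mesons were related to \CP{} and \CPT{} violation in Ref.~\cite{Capolupo}.

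Sangiri \cite{Source} recently introduced a correlation-induced interferometric phase difference for meson pairs. Taking the mass eigenstates to be orthogonal, that work evaluated the difference for the antisymmetric state and showed that it vanishes for pure product states. Later papers constructed Bargmann invariants sensitive to \CP{} and \CPT{} violation \cite{Barg1,Barg2,Barg3}. These results leave the converse questions open: whether a vanishing phase difference implies the absence of correlations, and whether a nonvanishing one can establish entanglement.

In the present work we answer both questions for every two-level Hamiltonian $\mathcal H=\mathbf M-\frac i2\mathbf\Gamma$. For the interferometric difference $\dI$ of Ref.~\cite{Source}, the first answer is negative, and the value found for the antisymmetric state does not establish entanglement. We therefore consider the difference $\dG$ of geometric phases in the sense of Refs.~\cite{SB,MS}. Calling a state \emph{correlated} if it is not of the form $\rho_1\otimes\rho_2$, we prove that the following statements are equivalent:
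\begin{enumerate}
\item[(i)] $\Delta m\,\Delta\Gamma\,[\mathbf M,\mathbf\Gamma]\neq0$.
\item[(ii)] The function $\dG(t_1,t_2)$ vanishes identically only for product states.
\item[(iii)] Every correlated state, pure or mixed, is uniquely determined by its function $\dG(t_1,t_2)$.
\item[(iv)] No separable state reproduces the function $\dG(t_1,t_2)$ of the antisymmetric state.
\end{enumerate}
Under (i), a single real function of two times thus fixes all fifteen parameters of a correlated state, and with them every measure of its entanglement. The use of time evolution in place of measurement settings is familiar from dynamical tomography \cite{Kech}. Here, however, the data are nonlinear in the state, contain no moduli, and have had the single-meson contributions removed.

\section{Neutral Meson Mixing without Orthogonality: Formalism}

A single meson evolves with
\begin{align}
U(t)=e^{-i\mathcal Ht},\qquad \mathcal H=\mathbf M-\frac i2\mathbf\Gamma ,
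\end{align}
where $\mathbf M$ and $\mathbf\Gamma$ are Hermitian $2\times2$ matrices. The eigenvalues are $\lambda_{H,L}=m_{H,L}-\frac i2\Gamma_{H,L}$, and we write
\begin{align}
\lambda=\lambda_H-\lambda_L=\Delta m-\frac i2\Delta\Gamma .
\end{align}
We take $\lambda\neq0$ until the degenerate case is treated in Section~\ref{sec:main}. The normalized eigenstates and their overlaps are denoted by
\begin{align}
|0\rangle=|P_L\rangle,\qquad |1\rangle=|P_H\rangle,\qquad G_{ki}=\langle k|i\rangle,\qquad g=G_{01}.
\end{align}
Since $[\mathcal H,\mathcal H^\dagger]=i[\mathbf M,\mathbf\Gamma]$, the overlap $g$ vanishes exactly when $[\mathbf M,\mathbf\Gamma]=0$.

If \CPT{} holds, then $|P_{H,L}\rangle=p|P^0\rangle\pm q|\overline{P^0}\rangle$ and $g=|p|^2-|q|^2$. In that case
\begin{align}
\Delta m\,\Delta\Gamma=4\re(M_{12}\Gamma_{12}^*),\qquad
[\mathbf M,\mathbf\Gamma]=2i\im(M_{12}\Gamma_{12}^*)\,\sigma_z ,
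\end{align}
so that condition (i) becomes $\im[(M_{12}\Gamma_{12}^*)^2]\neq0$.

\section{Correlated Neutral Meson States}

The pair evolves with $V=U(t_1)\otimes U(t_2)$. We expand its initial state in the mass basis and define
\begin{align}
\rho=\sum\rho_{ij,kl}\,|ij\rangle\langle kl|,\qquad
c_{ij,kl}=\rho_{ij,kl}\,G_{ki}G_{lj}.
\label{eq:c}
\end{align}
The matrix $(\rho_{ij,kl})$ is positive semidefinite, and the smallest eigenvalue of the matrix $(G_{ki}G_{lj})$ is $(1-|g|)^2$. Entrywise products of positive semidefinite matrices are positive semidefinite, so
\begin{align}
c\ \geq\ (1-|g|)^2\,\mathrm{diag}(\rho_{ij,ij}).
\label{eq:schur}
\end{align}

All phases considered below are determined by the \emph{overlap polynomial}
\begin{align}
W(z_1,w_1,z_2,w_2)=\sum c_{ij,kl}\;z_1^{\,i}\,w_1^{\,k}\,z_2^{\,j}\,w_2^{\,l}.
\end{align}
It has degree at most one in each variable and obeys $W(1,1,1,1)=\tr\rho=1$. It is unchanged by the operation $W\mapsto W^*$ that conjugates the coefficients and exchanges $z_j\leftrightarrow w_j$. A superscript will list the variables that are kept, the others being set to $1$. For example, $W^{z_1z_2}=W(z_1,1,z_2,1)$. The physical values of the variables are
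\begin{align}
z_j=e^{-i\lambda t_j},\qquad w_j=\bar z_j=e^{i\bar\lambda t_j}.
\label{eq:curve}
\end{align}
With $\widetilde V=e^{i\lambda_L(t_1+t_2)}V$ we have $\widetilde V|ij\rangle=z_1^iz_2^j|ij\rangle$, and therefore
\begin{align}
\tr(\rho\widetilde V)=W^{z_1z_2},\qquad
\tr(\rho\widetilde V^\dagger\widetilde V)=W,\qquad
\tr(\rho\widetilde V^\dagger d\widetilde V)=-i\lambda\sum_jz_j\partial_{z_j}W\,dt_j .
\label{eq:traces}
\end{align}

Two states play a special role. The antisymmetric state $|\Psi\rangle=(|P^0\overline{P^0}\rangle-|\overline{P^0}P^0\rangle)/\sqrt2$ equals $(|01\rangle-|10\rangle)/\sqrt{2(1-|g|^2)}$ up to a phase, which gives
\begin{align}
W_\Psi=\frac{z_1w_1+z_2w_2-|g|^2(z_1w_2+z_2w_1)}{2(1-|g|^2)}.
\label{eq:Wsinglet}
\end{align}
The separable mixture $\rho_{\rm cl}=\frac12(|01\rangle\langle01|+|10\rangle\langle10|)$ gives, for every $g$,
\begin{align}
W_{\rm cl}=\tfrac12(z_1w_1+z_2w_2).
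\label{eq:Wcl}
\end{align}

To avoid points where a phase is undefined, we fix $t_*>0$ so small that $\tr(\rho V)\neq0$ for all states and all $t_1,t_2\in[0,t_*]$. Phases are continued from zero at the origin. Statements (ii)--(iv) refer to the triangle
\[
\mathcal T=\{0<t_1<t_2<t_*\}.
\]
For single-meson operators $A$ and $B$ we write $\cov(A,B)=\langle A\otimes B\rangle-\langle A\otimes1\rangle\langle1\otimes B\rangle$.

\section{Interferometric Phase Difference of an Arbitrary State}

The propagation phases subtracted in Ref.~\cite{Source} are additive and cancel in the difference. Its extension to a general state with reduced states $\rho_1,\rho_2$ is therefore
\begin{align}
\dI=\arg\frac{\tr(\rho V)}{\tr[\rho_1U(t_1)]\,\tr[\rho_2U(t_2)]}
=\arg\frac{W^{z_1z_2}}{W^{z_1}W^{z_2}} .
\end{align}
For $|\Psi\rangle$ one has $\rho_j=\frac12\mathbf 1$. Under \CPT{}, $\frac12\tr U=\langle P^0|U|P^0\rangle$, so the single-meson phases agree with those of Ref.~\cite{Source}.

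Let $\Pi=(\mathcal H-\lambda_L)/\lambda$ and $\alpha_j=\tr(\rho_j\Pi)$. Using $e^{i\lambda_Lt_j}U(t_j)=1+(z_j-1)\Pi$, we find
\begin{align}
\dI=\arg\left[1+\frac{\cov(\mathcal H,\mathcal H)}{\lambda^2}\,
\frac{(z_1-1)(z_2-1)}{[1+\alpha_1(z_1-1)]\,[1+\alpha_2(z_2-1)]}\right].
\label{eq:dI}
\end{align}
Thus $\dI$ depends on at most six real parameters of the state. It vanishes whenever $\cov(\mathcal H,\mathcal H)=0$, and Section~\ref{sec:sep} exhibits a maximally entangled state with this property.

Equations~(\ref{eq:Wsinglet}) and (\ref{eq:Wcl}) both give $W^{z_1z_2}=\frac12(z_1+z_2)$. For both $|\Psi\rangle$ and $\rho_{\rm cl}$ we therefore obtain
\begin{align}
\dI=\arg\cos\frac{\lambda(t_2-t_1)}2-\arg\cos\frac{\lambda t_1}2-\arg\cos\frac{\lambda t_2}2 .
\end{align}
The formula of Ref.~\cite{Source} hence remains exact under arbitrary \CP{} and \CPT{} violation. However, it is also produced by a classical mixture of $P_LP_H$ and $P_HP_L$, which reproduces even the modulus of the overlap.

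\section{Correlation-Induced Geometric Phase Difference}

We now subtract the entire dynamical phase. For a path $\ell$ from the origin to $(t_1,t_2)$, define
\begin{align}
\gamma[\ell]=\arg\tr(\rho V)-\int_\ell\frac{\im\tr(\rho V^\dagger dV)}{\tr(\rho V^\dagger V)} .
\label{eq:gamma}
\end{align}
For a pure state this is the standard geometric phase of the surviving pair \cite{SB,MS}. For a mixed state it is the geometric phase of any purification whose ancilla does not evolve, and this is the mixed-state convention used throughout. The phase is independent of the flavor basis and of the parametrization of $\ell$. It is also unchanged when $V$ is multiplied by a nonvanishing scalar function equal to $1$ at the origin.

The single-meson phase $\gamma^{(j)}(t_j)$ is given by the same formula with $\rho_j$ and $U(t_j)$. Equivalently, it is the phase of the pair when only meson $j$ evolves. For $t_1\leq t_2$ we let both mesons evolve until $t_1$, after which the second continues alone. We then define
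\begin{align}
\dG(t_1,t_2)=\gamma[\ell]-\gamma^{(1)}(t_1)-\gamma^{(2)}(t_2),\qquad
\ell:\ (0,0)\to(t_1,t_1)\to(t_1,t_2).
\end{align}

To evaluate this quantity, introduce
\begin{align}
D_j=\lambda\,z_j\partial_{z_j}+\bar\lambda\,w_j\partial_{w_j}.
\end{align}
By Eq.~(\ref{eq:traces}) and $W^*=W$, at the physical values (\ref{eq:curve}),
\begin{align}
d\arg W^{z_1z_2}&=-\frac12\sum_jD_j\ln\!\big(W^{z_1z_2}W^{w_1w_2}\big)\,dt_j,\\
-\frac{\im\tr(\rho\widetilde V^\dagger d\widetilde V)}{\tr(\rho\widetilde V^\dagger\widetilde V)}&=\frac12\sum_jD_j\ln W\,dt_j .
\end{align}
Adding these and subtracting the same expressions along the two axes gives the exact result
\begin{align}
\dG=\frac12\int_\ell\sum_jD_j\ln R\;dt_j,\qquad
R=\frac{W\;W^{z_1}W^{w_1}W^{z_2}W^{w_2}}{W^{z_1z_2}\,W^{w_1w_2}\,W^{z_1w_1}\,W^{z_2w_2}} .
\label{eq:dG}
\end{align}
A product state has $W=W^{z_1w_1}W^{z_2w_2}$, so that $R=1$ and $\dG=0$.

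For the antisymmetric state, $V|\Psi\rangle=\det U(t_1)\,[1\otimes U(t_2-t_1)]|\Psi\rangle$. The scalar factor drops out, and hence
\begin{align}
\dG=\mathcal G(t_2-t_1)-\mathcal G(t_1)-\mathcal G(t_2),
\label{eq:singlet}
\end{align}
where $\mathcal G$ is the geometric phase of the single-meson state $\frac12\mathbf 1$. Setting $z_1=w_1=1$ in Eq.~(\ref{eq:Wsinglet}) yields
\begin{align}
\mathcal G(t)&=\arg\cos\frac{\lambda t}2-\int_0^t
\frac{2\Delta m\sinh(\Delta\Gamma s/2)-|g|^2\Delta\Gamma\sin(\Delta m\,s)}
{4\,[\cosh(\Delta\Gamma s/2)-|g|^2\cos(\Delta m\,s)]}\,ds
\label{eq:G}\\
&=\frac{\Delta m\,\Delta\Gamma\,|\lambda|^2}{96}\,\frac{1+|g|^2}{1-|g|^2}\;t^4+\mathcal O(t^6).
\end{align}
The quadratic term $-\frac14\Delta m\Delta\Gamma\,t_1t_2$ of $\dI$ is thus cancelled exactly by the dynamical phase. What remains depends on $|g|$. The mixture $\rho_{\rm cl}$ instead gives Eq.~(\ref{eq:G}) with $g$ replaced by zero.

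\section{Reconstruction of the Two-Meson State}
\label{sec:main}

We now prove the equivalence of (i)--(iv). Assume first that (i) holds, so that $\Delta m$, $\Delta\Gamma$ and $g$ are all nonzero. The implication (i)$\Rightarrow$(iii) is obtained in four steps.

\medskip
(a) \emph{The phase determines a rational function.} Changing $t_2$ only changes the last leg of $\ell$, so Eq.~(\ref{eq:dG}) gives
\begin{align}
2\,\partial_{t_2}\dG=\Omega,\qquad \Omega\equiv D_2\ln R ,
\end{align}
at the physical values (\ref{eq:curve}). There the monomial $z_j^aw_j^b$ equals
\[
\exp\left\{-\left[i(a-b)\Delta m+\tfrac12(a+b)\Delta\Gamma\right]t_j\right\}.
\]
Because $\Delta m\Delta\Gamma\neq0$, different pairs $(a,b)$ give different exponents. Distinct monomials in the four variables are therefore linearly independent functions on any open set of times. After clearing denominators, it follows that two states with the same $\dG$ on an open subset of $\mathcal T$ have the same $\Omega$ as a rational function of four \emph{independent} complex variables.

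\medskip
(b) \emph{The poles of $\Omega$ identify factors of $W$.} Factor $W$ into irreducible polynomials over $\mathbb C$. Since $W$ has degree at most one in each variable, no factor is repeated and different factors involve disjoint sets of variables. Call an irreducible polynomial \emph{crossed} if it involves both $z_1$ and $w_2$, or both $w_1$ and $z_2$.

None of the eight restricted polynomials in $R$ has a crossed factor, as their superscripts show. Hence
\begin{align}
\Omega=\sum_{f}\frac{D_2f}{f}+\big(\text{terms with no crossed factor in the denominator}\big),
\label{eq:poles}
\end{align}
where $f$ runs over the crossed factors of $W$.

None of these poles is removable. If $f$ divided $D_2f$, comparison of degrees would make $D_2f$ a constant multiple of $f$. But $D_2$ multiplies $1,z_2,w_2,z_2w_2$ by the four distinct numbers $0,\lambda,\bar\lambda,2\Delta m$. So $f$ would be a single monomial in $(z_2,w_2)$ times a polynomial in $(z_1,w_1)$, which is impossible for an irreducible polynomial involving both mesons. The crossed factors of $W$ are therefore exactly the crossed factors of the denominator of $\Omega$ in lowest terms.

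\medskip
(c) \emph{For a correlated state, $W$ is the product of its crossed factors.} Suppose that $W$ has a crossed factor $f$. Then $f^*$ is also a crossed factor. If $f^*$ is proportional to $f$, then $f$ involves all four variables. Otherwise $f$ and $f^*$ involve disjoint sets of at least two variables each. In both cases no variable is left for another factor. Thus $W$ involves all four variables and equals the product of its crossed factors up to a constant.

Suppose instead that $W$ has no crossed factor. Any three of the variables include $\{z_1,w_2\}$ or $\{w_1,z_2\}$. A factor involving both mesons must therefore depend on $(z_1,z_2)$ alone or on $(w_1,w_2)$ alone. If such a factor occurs, then $W\propto f(z_1,z_2)f^*(w_1,w_2)$ and the matrix $c$ has rank one. By Eq.~(\ref{eq:schur}), only one diagonal entry $\rho_{ij,ij}$ can then be nonzero. Positivity makes $W$ a monomial, which contradicts the irreducibility of $f$.

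Every factor therefore involves only one meson, and $c_{ij,kl}=c^{(1)}_{ik}c^{(2)}_{jl}$. Since $g\neq0$, we may divide by $G_{ki}G_{lj}$ in Eq.~(\ref{eq:c}) and conclude that $\rho$ is a product state.

\medskip
(d) \emph{Inversion.} Let $\rho$ be correlated, and let $\rho'$ be any state with the same $\dG$. By (a) and (b), $W$ and $W'$ have the same crossed factors. By (c), $W$ divides $W'$ and involves all four variables. The degree bound and the normalization then give $W'=W$, and
\begin{align}
\rho'_{ij,kl}=\frac{c_{ij,kl}}{G_{ki}G_{lj}}=\rho_{ij,kl}.
\label{eq:inverse}
\end{align}
This proves (iii). The argument is constructive: $W$ is the crossed part of the denominator of $\Omega$, normalized to $1$ at $(1,1,1,1)$.

\medskip
Statement (iii) implies (iv) directly. It also implies (ii), because product states have $\dG=0$. It remains to show that both (ii) and (iv) fail when (i) fails. There are two cases.

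Suppose $\Delta m\Delta\Gamma=0$, where we now allow $\lambda=0$ and nondiagonalizable $\mathcal H$. The traceless part $h$ of $\mathcal H$ satisfies $h^2=\lambda^2/4$, which is real. Hence $u=e^{-iht}=a(t)-ib(t)h$ with real $a$ and $b$. Both $\tr u=2a$ and $\tr(u^\dagger\dot u)=2a\dot a+b\dot b\,\tr(h^\dagger h)$ are real, and $a>0$ on $[0,t_*]$. Thus $\mathcal G=0$. Equation~(\ref{eq:singlet}), whose derivation holds for every $\mathcal H$, shows that $|\Psi\rangle$ has $\dG=0$ on $\mathcal T$, as a product state does.

Suppose $\Delta m\Delta\Gamma\neq0$ but $g=0$. Then $c$ is diagonal, and every state has the same phases as the separable state $\sum\rho_{ij,ij}|ij\rangle\langle ij|$. In particular, the maximally entangled state $\frac12(|00\rangle+|01\rangle+|10\rangle-|11\rangle)$ has the same phases as $\frac14\mathbf 1$, so its $\dG$ vanishes. This completes the proof of the equivalence.

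\medskip
Under (i), finitely many phase values are enough, by the dimension count used by Sontag for parameter identification \cite{Sontag}. The function $\dG$ is real analytic on $X\times\mathcal T$, where $X$ is a neighborhood of the set of states in the $15$-dimensional space of unit-trace Hermitian matrices. Let $\delta(\rho,\rho',\tau)$ be the difference between the values of $\dG$ for $\rho$ and $\rho'$ at $\tau\in\mathcal T$.

Suppose that a correlated state $\rho$ and a state $\rho'\neq\rho$ give $\delta=0$ at $\tau_1,\dots,\tau_{31}$. By (iii), $\delta$ is not identically zero in $\tau$. At each $\tau_n$ it thus has a time derivative, of some order $\geq0$, which vanishes there but has nonzero gradient in $\tau$. For each of the countably many choices of these derivatives, such conditions define a submanifold of $X^2\times\mathcal T^{31}$ of dimension $30+62-31=61$. Its projection onto the $62$-dimensional space $\mathcal T^{31}$ has measure zero. Consequently, \emph{for almost every choice of $31$ pairs of times, the $31$ values of $\dG$ distinguish every correlated state from all other states.}

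Steps (a)--(d) also apply to two subsystems with different Hamiltonians and any finite number of levels. Assume, for each subsystem, that no two eigenvectors are orthogonal, that the mass splittings from a reference level are linearly independent over $\mathbb Q$, and that the same holds for the width splittings. Each of $z_1,w_1,z_2,w_2$ then becomes a block of variables, one per splitting, and $W$ has degree at most one in each block. The independence assumptions make the exponents in (a) and the eigenvalues of $D_2$ in (b) distinct. Equation~(\ref{eq:schur}) holds with the smallest eigenvalue of the Gram matrix of the pair. The rest of the argument is unchanged, with ``variable'' replaced by ``block'', and statement (iii) follows.

\section{Separation from Separable States}
\label{sec:sep}

We next ask how large the difference between entangled and separable states is. We treat the antisymmetric state first, and then general states at small times.

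\subsection*{The antisymmetric state}

Fix $\lambda$ with $\Delta m\Delta\Gamma\neq0$, and define
\begin{align}
d(g)=\inf_{\rho\ {\rm separable}}\ \sup_{\mathcal T}\ \big|\dG^{\Psi}-\dG^{\rho}\big| .
\end{align}
For $|g|\leq\frac12$, Eq.~(\ref{eq:schur}) places every matrix $c$ in the compact set $\mathcal K$ of positive semidefinite matrices whose entries sum to $1$ and whose trace is at most $4$. Choose $t_*$, independently of $g$, so that no polynomial in $R$ vanishes for $c\in\mathcal K$ and $t_1,t_2\in[0,t_*]$. Equation~(\ref{eq:dG}) then defines a smooth map $\Phi:c\mapsto\dG$ near $\mathcal K$, which does not depend on $g$. We use the supremum norm for functions and the largest modulus of an entry for matrices.

Let $c_g$ be the matrix of $W_\Psi$, so that $c_0$ is the matrix of $W_{\rm cl}$. Since $\|c_g-c_0\|=\mathcal O(|g|^2)$, the choice $\rho=\rho_{\rm cl}$ gives $d(g)=\mathcal O(|g|^2)$.

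For the lower bound, note that a pure product state obeys $|\rho_{01,10}|^2=\rho_{00,00}\,\rho_{11,11}$. By the Cauchy--Schwarz inequality, every separable state therefore satisfies
\begin{align}
|c_{01,10}|\leq|g|^2\sqrt{c_{00,00}\,c_{11,11}} .
\end{align}
The matrix $c_g$ has vanishing $(00,00)$ and $(11,11)$ entries, while its $(01,10)$ entry has modulus at least $|g|^2/2$. With $\eta=\|c-c_g\|$ we obtain $|g|^2/2-\eta\leq|g|^2\eta$, and hence
\begin{align}
\|c-c_g\|\geq\tfrac25|g|^2 .
\label{eq:cdist}
\end{align}

We claim that, for some $\kappa>0$ and all sufficiently small $|g|$,
\begin{align}
\|\Phi(c)-\Phi(c_g)\|\geq\kappa\,\|c-c_g\|\qquad\text{for all }c\in\mathcal K .
\label{eq:lip}
\end{align}
Otherwise there are sequences $g_n\to0$ and $c^{(n)}\neq c_{g_n}$ along which the ratio of the two norms tends to zero. By compactness we may assume $c^{(n)}\to c$, and then $\Phi(c)=\Phi(c_0)$. The polynomial $W_{\rm cl}$ is irreducible, crossed, and involves all four variables. Steps (a) and (b), which do not use $g\neq0$, therefore give $c=c_0$.

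Along a subsequence, the normalized differences of $c^{(n)}$ and $c_{g_n}$ converge to a nonzero matrix annihilated by the derivative of $\Phi$ at $c_0$. Its polynomial $E$ satisfies $E(1,1,1,1)=0$. By the argument of (a), the first variation of $\Omega$ in the direction $E$ vanishes identically. The only term of this variation that can have a pole along $W_{\rm cl}=0$ is
\begin{align}
D_2\frac{E}{W_{\rm cl}}=\frac{D_2E}{W_{\rm cl}}-\frac{\Delta m\,z_2w_2\,E}{W_{\rm cl}^2}.
\end{align}
The absence of a double pole requires $W_{\rm cl}$ to divide $E$. So $E$ is a constant multiple of $W_{\rm cl}$, and $E(1,1,1,1)=0$ forces $E=0$. This contradiction proves Eq.~(\ref{eq:lip}).

Combining the upper bound with Eqs.~(\ref{eq:cdist}) and (\ref{eq:lip}), we conclude that for small $|g|$
\begin{align}
\kappa_1|g|^2\ \leq\ d(g)\ \leq\ \kappa_2|g|^2 ,
\label{eq:gap}
\end{align}
with positive constants that depend only on $\lambda$ and $t_*$.

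\subsection*{General states}

For other states an effect appears at first order in $[\mathbf M,\mathbf\Gamma]$. The second term of Eq.~(\ref{eq:gamma}) equals
\[
\int_\ell\big(\langle\mathbf M\otimes1\rangle\,dt_1+\langle1\otimes\mathbf M\rangle\,dt_2\big),
\]
with averages taken in the normalized state $V\rho V^\dagger/\tr(V\rho V^\dagger)$. Differentiating this state gives $\partial_{t_1}\langle1\otimes\mathbf M\rangle=-\cov(\mathbf\Gamma,\mathbf M)$ and $\partial_{t_2}\langle\mathbf M\otimes1\rangle=-\cov(\mathbf M,\mathbf\Gamma)$. The curvature in the plane of the two times is therefore
\begin{align}
F=\cov(\mathbf M,\mathbf\Gamma)-\cov(\mathbf\Gamma,\mathbf M).
\end{align}
To second order in the times, Eq.~(\ref{eq:dI}) gives $\dI=\frac12[\cov(\mathbf M,\mathbf\Gamma)+\cov(\mathbf\Gamma,\mathbf M)]\,t_1t_2$. To obtain $\dG$ we add the integral along $\ell$ of $-\cov(\mathbf M,\mathbf\Gamma)\,t_2\,dt_1-\cov(\mathbf\Gamma,\mathbf M)\,t_1\,dt_2$. The result is
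\begin{align}
\dG=\tfrac12F(0,0)\;t_1(t_2-t_1)+\mathcal O(t_2^3).
\label{eq:small}
\end{align}

Choose Pauli matrices such that the traceless parts of $\mathbf M$ and $\mathbf\Gamma$ lie in the span of $\sigma_1$ and $\sigma_2$, and put $S_{ab}=\cov(\sigma_a,\sigma_b)$. In terms of the operator norm,
\begin{align}
|F|=\tfrac12\big\|[\mathbf M,\mathbf\Gamma]\big\|\;|S_{12}-S_{21}| .
\end{align}
A quarter turn of the second meson's axes converts either sign of $S_{12}-S_{21}$ into $S_{11}+S_{22}$. Such sums are bounded in terms of the concurrence $\mathcal C$ \cite{Wootters} by inequalities of the local-uncertainty type \cite{HT,GG}. We derive the form needed here.

Let $T_{ab}=\langle\sigma_a\otimes\sigma_b\rangle$, and let $\mathbf r,\mathbf s$ be the projections of the two Bloch vectors onto the $(1,2)$ plane. Then
\begin{align}
S_{11}+S_{22}=T_{11}+T_{22}-\mathbf r\cdot\mathbf s\ \leq\ Y\equiv T_{11}+T_{22}+\tfrac14|\mathbf r-\mathbf s|^2 ,
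\end{align}
and $Y$ is convex in the state. For a pure state, the Schmidt decomposition gives $T=\mathcal C\,O+(1-\mathcal C)\,\mathbf a\mathbf b^{T}$, where $O$ is orthogonal and $\mathbf a,\mathbf b$ are unit vectors. The Bloch vectors are $\sqrt{1-\mathcal C^2}\,\mathbf a$ and $\sqrt{1-\mathcal C^2}\,\mathbf b$. Denoting projections onto the plane by primes and using $1+\mathcal C\leq2$, we find
\begin{align}
Y\leq2\mathcal C+(1-\mathcal C)\left[\mathbf a'\cdot\mathbf b'+\tfrac12|\mathbf a'-\mathbf b'|^2\right]
=2\mathcal C+\tfrac12(1-\mathcal C)\big(|\mathbf a'|^2+|\mathbf b'|^2\big)\leq1+\mathcal C .
\end{align}
The concurrence of a mixed state is the least average concurrence of its pure decompositions. Convexity therefore extends the bound to all states, and at all times
\begin{align}
|F|\ \leq\ \tfrac12\big\|[\mathbf M,\mathbf\Gamma]\big\|\,(1+\mathcal C).
\label{eq:F}
\end{align}

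Equality holds, for every value of $\mathcal C$, for the mixture of two Bell states with $T=\mathrm{diag}(1,\mathcal C,-\mathcal C)$ in the turned axes. For $\mathcal C=1$ this state has $S_{11}=S_{22}=0$ and $S_{12}=-S_{21}$ in the original axes, so that $\cov(\mathcal H,\mathcal H)=0$. It is thus a maximally entangled state for which $\dI$ vanishes identically, while the leading term of $\dG$ is as large as possible.

Equations~(\ref{eq:small}) and (\ref{eq:F}) bound the initial concurrence from below by a single Taylor coefficient of $\dG$. They also give a test at finite times, since local evolution preserves separability. By Stokes' theorem, two paths with common endpoints that enclose an area $A$ give geometric phases differing by at most $\frac12\|[\mathbf M,\mathbf\Gamma]\|A$ for any separable state.

\section{System Dependent Behavior of the Geometric Phase Difference}

Condition (i) requires a mass splitting, a width splitting and nonorthogonal mass eigenstates. Table~\ref{tab:systems} lists the status of these requirements \cite{PDG}. All three are established for kaons. Assuming \CPT{} and the $\Delta S=\Delta Q$ rule, $|g|$ equals the semileptonic charge asymmetry of the long-lived kaon.

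\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
System & $\Delta m\,\Delta\Gamma\neq0$ & $|g|$ & Reconstruction from $\dG$\\
\midrule
$K^0$ & established & $\simeq3.3\times10^{-3}$ & unique\\
$D^0$ & established & consistent with $0$ & unique if $g\neq0$\\
$B_d^0$ & $\Delta\Gamma$ unresolved & consistent with $0$ & unique if $g\,\Delta\Gamma\neq0$\\
$B_s^0$ & established & consistent with $0$ & unique if $g\neq0$\\
\bottomrule
\end{tabular}
\caption{Status of condition (i) in the four neutral meson families.}
\label{tab:systems}
\end{table}

Uniqueness does not imply that the effect is easy to observe. For kaons $|g|^2\simeq1.1\times10^{-5}$, and Eq.~(\ref{eq:gap}) shows that the separation of the antisymmetric state from separable states is governed by this small parameter. Moreover, meson experiments record decay rates, and we have not given a procedure for measuring $\dG$ directly. Our results determine what the phase contains and how its sensitivity scales. They apply equally to engineered non-Hermitian qubits, where $g$ need not be small.

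\section{Summary}

We obtained exact expressions for the interferometric and the geometric phase difference of an arbitrary two-meson state, allowing for \CP{} and \CPT{} violation. The interferometric difference of the antisymmetric state is reproduced by a classical mixture, and that of some maximally entangled states vanishes.

The geometric difference $\dG$ vanishes only for product states, and determines every correlated density matrix, exactly when $\Delta m\,\Delta\Gamma\,[\mathbf M,\mathbf\Gamma]\neq0$. Under this condition, $31$ generic pairs of times are sufficient. The antisymmetric state is separated from all separable states at exactly second order in the overlap of the mass eigenstates, and the curvature of the phase obeys a sharp bound in terms of the concurrence. The nonorthogonality of the mass eigenstates, although numerically small, is therefore necessary for these phases to carry any evidence of entanglement.

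\end{document}
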